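\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Nm}{N_{\rm max}}
\newcommand{\uc}{u_{\rm cr}}
\newcommand{\yc}{y_{\rm cr}}
\newcommand{\pc}{p_{\rm cr}}
\newcommand{\bs}{\bar\sigma}

\title{Hubble-size bubbles and the initial conditions\\ for inflation in a random landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a small-field landscape, slow-roll inflation follows a tunneling event only if the field emerges very close to a flat inflection point. We show that the bubbles which achieve this are always of Hubble size, so the flat-space instantons used in earlier work do not describe them. We solve the problem with gravity included, in the limit of small correlation length $\Lambda$, and obtain the distribution of initial conditions analytically. It is independent of the correlation function and vanishes throughout the slow-roll region. The probability of more than $N$ e-folds scales as $\Lambda^5/N^2$, in place of the earlier estimate $\Lambda^6/N^2$. We also derive the distribution of the number of e-folds at a given spectral index, which yields a probability $\approx4\times10^{-3}$ for detectable spatial curvature. A matched expansion extends the distribution of initial conditions to any number of fields.
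\end{abstract}

\section{Introduction}

In the landscape picture \cite{BP,Susskind} we live inside a bubble, and the inflation that flattened our Universe started from whatever field value the tunneling supplied. If the potential varies on a scale $\Lambda$ far below the Planck mass, slow roll is confined to tiny neighborhoods of rare flat points. One would like to know how often tunneling leads to such a neighborhood and how much inflation follows.

Masoumi, Vilenkin and Yamada (MVY) \cite{MVY} addressed these questions for a one-dimensional random Gaussian potential. They computed flat-space instantons for a large sample of potentials and found that the exit point $\phi_0$ is spread over a range $\sim0.4\Lambda$. Inflation requires $\phi_0$ to lie in a ``target range'' of width $\sim25\Lambda^3$ next to the inflection point. Taking the distribution to be flat, they estimated
\begin{equation}\label{old}
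P_{\rm target}\sim60\Lambda^2,\qquad P(N_e>N)\sim60\,\Lambda^6/N^2 ,
\end{equation}
where $N_e$ is the number of e-folds. The same scaling of $P_{\rm target}$ was used for multi-field landscapes in Ref.~\cite{multi}. Tunneling to inflection points of two-field landscapes was later studied numerically in Ref.~\cite{Slepian}, also without gravity.

Here we show that the distribution cannot be extrapolated to the target range in this way. A field that starts within $O(\Lambda^3)$ of an inflection point needs a Euclidean distance of order the Hubble radius to get away from it, so gravity matters however small $\Lambda$ is. The Coleman--De Luccia equations nevertheless simplify as $\Lambda\to0$. They reduce to an equation on the four-sphere whose solution blows up at the position of the bubble wall. This determines the distribution of $\phi_0$ and replaces (\ref{old}) by
\begin{equation}\label{new}
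P_{\rm target}\propto\Lambda,\qquad P(N_e>N)\propto\Lambda^5/N^2 ,
\end{equation}
with coefficients given by explicit Gaussian averages. The treatment is analytic, apart from two numerical constants that we take from Ref.~\cite{MVY}.

Secs.~\ref{sec:land} and \ref{sec:infl} define the ensemble and recall the properties of inflection-point inflation. The instanton and the distribution of $\phi_0$ are found in Sec.~\ref{sec:init}. In Sec.~\ref{sec:after} we follow the field after tunneling and calculate the probabilities of inflation and of observable curvature. Sec.~\ref{sec:multi} deals with several fields, and Sec.~\ref{sec:concl} contains our conclusions. The estimates that justify the one-field results are given in the appendices. We set $8\pi G=1$.

\section{Random Gaussian landscapes}\label{sec:land}

We write $U(\phi)=U_0W(x)$ with $x=\phi/\Lambda$, where $W$ is a Gaussian process with $\langle W(x)W(x')\rangle=e^{-(x-x')^2/2}$. It can be represented as
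\begin{equation}\label{series}
W(x)=e^{-x^2/2}\sum_{n\ge0}\xi_n\frac{x^n}{\sqrt{n!}}
\end{equation}
with independent standard normal variables $\xi_n$.

Our ensemble is that of Ref.~\cite{MVY}. An inflection point is picked at random and placed at $x=0$, with the field rolling towards $x>0$. The nearest minimum on the left, at $x=-\ell$, is the false vacuum. The nearest minimum on the right is the true vacuum, and a constant is added to $W$ to make its energy zero. We define
\begin{equation}
V=W(0),\qquad \eta=-W'(0),\qquad \rho=-W'''(0),\qquad \Delta=W(-\ell)-V ,
\end{equation}
and keep the realizations with $\eta,\rho,\Delta>0$. The last condition means that the tunneling goes down in energy. The tension of the barrier is
\begin{equation}
\sigma=\Lambda U_0^{1/2}\,\bs,\qquad \bs=\int_{-\ell}^0dx\,\sqrt{2(W-V)} .
\end{equation}

Inflation requires $\eta=O(\Lambda^4)$, so $W$ is close to a function with $\eta=0$, which we call the shape of the potential. A shape is regular if $\rho,V>0$, the two vacua and the top of the barrier are nondegenerate, and the origin is the only other stationary point between the vacua. Almost every shape is regular. In ensemble averages we first restrict to a compact set of regular shapes, then take $\Lambda\to0$, and finally remove the restriction. Limits of large e-fold number are taken last.

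\section{Inflection-point inflation}\label{sec:infl}

Near the inflection point $W\approx V-\eta x-\rho x^3/6$, and the expansion rate is given by $H^2=U_0V/3$. Slow roll through the whole flat region would produce \cite{Baumann,MVY0}
\begin{equation}\label{Nmax}
\Nm=\frac{\pi\sqrt2\,V\Lambda^2}{\sqrt{\eta\rho}}
\end{equation}
e-folds. The spectral index is
\begin{equation}
n_s=1-\frac{4\pi}{\Nm}\cot\frac{\pi N_{\rm CMB}}{\Nm},
\end{equation}
and $n_s\approx0.97$ corresponds to $\Nm\approx120$ for $N_{\rm CMB}=50$. As in Ref.~\cite{MVY}, we use the variables
\begin{equation}\label{psi}
\psi=\frac{|U'''|}{2H^2}\,\phi,\qquad q=\frac{U'U'''}{2H^4}=\frac{9\pi^2}{\Nm^2},
\end{equation}
with derivatives taken at $\phi=0$. The slow-roll region $|U''/U|<1$ is $|\psi|<3/2$. We assume $\Nm\ge20$, so that $q<0.23$, and we denote the exit point by $\psi_0=-u_0$.

\section{Initial conditions for inflation}\label{sec:init}

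\subsection{General formalism}

The $O(4)$-symmetric instanton \cite{CDL} has the metric $dr^2+b^2(r)d\Omega_3^2$. We measure lengths in units of $\Lambda U_0^{-1/2}$, so that the Hubble rate becomes
\begin{equation}
h=\Lambda\sqrt{V/3}\ll1 .
\end{equation}
Let $w=-x$ and $F(w)=W(-w)-V=\eta w+\rho w^3/6+O(w^4)$. The equations are
\begin{gather}
w''+3Kw'=\frac{dF}{dw},\qquad K=\frac{b'}{b},\label{weq}\\
b''=-h^2b\left(1+\frac{w'^2+F}{V}\right),\qquad
b'^2=1-h^2b^2\left(1-\frac{E}{V}\right),\label{beq}
\end{gather}
where $E=w'^2/2-F$ obeys
\begin{equation}\label{Eeq}
E'=-3Kw'^2 .
\end{equation}
The initial conditions are $b=0$, $b'=1$, $w'=0$ and $w=2h^2u_0/\rho$. By an instanton we mean a solution that is also regular at the second zero of $b$, and in which $w$ crosses the barrier monotonically without passing the false vacuum.

\subsection{The instanton in a small-field landscape}

Set $\theta=hr$ and $w=2h^2u/\rho$. While $u$ is of order unity, $F$ and $w'^2$ are $O(h^6)$. Hence $b\to h^{-1}\sin\theta$ as $\Lambda\to0$, and Eq.~(\ref{weq}) becomes
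\begin{equation}\label{cap}
\frac{d^2u}{d\theta^2}+3\cot\theta\,\frac{du}{d\theta}=u^2+q,\qquad u(0)=u_0 .
\end{equation}
No small parameter is left to suppress the curvature of the sphere. Let $\Theta(u_0,q)$ be the angle at which the solution blows up, with $\Theta=\pi$ if it does not blow up earlier.

The blow-up is where the field leaves the cubic region and crosses the barrier. The crossing takes a distance $O(1)$ in $r$, during which $K\approx h\cot\Theta$. It changes $E$ from nearly zero to nearly $-\Delta$. Integrating Eq.~(\ref{Eeq}) across the wall gives $\Delta=3\bs h\cot\Theta$, or
\begin{equation}\label{match}
\cot\Theta(u_0,q)=y,\qquad y\equiv\frac{U_{\rm FV}-U(0)}{3\sigma H}=\frac{\Delta}{\Lambda\bs\sqrt{3V}} .
\end{equation}
The relation between the energy splitting and the wall position is the familiar thin-wall one \cite{CDL,Parke}. The new information is that the wall position also fixes the exit point, through Eq.~(\ref{cap}).

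Eq.~(\ref{match}) has a unique positive solution $u_0=u(y,q)$ for each $y>0$ (App.~\ref{app:angle}). In App.~\ref{app:match} we prove, from the full equations (\ref{weq}) and (\ref{beq}), that as $\Lambda\to0$:
\begin{itemize}
\item[(i)] at fixed $y>0$ there is an instanton with $u_0\to u(y,q)$;
\item[(ii)] at fixed $y>0$ every instanton with bounded $u_0$ has $\cot\Theta(u_0,q)\to y$;
\item[(iii)] if $y\to\infty$, there is no instanton with bounded $u_0$.
\end{itemize}

\subsection{The exit point}

The function $u(y,q)$ can be enclosed between two elementary expressions. We show in App.~\ref{app:angle} that
\begin{equation}\label{closed}
u(y,q)=7+\frac{228}{25}\,y^2+\frac{48}{5}\,y\sqrt{1+y^2}-\delta,
\qquad 0\le\delta\le0.1 ,
\end{equation}
for $0\le y\le0.9$. This interval will cover all tunnelings that lead to long inflation.

We also show there that $\Theta(-u_0,q)\ge\Theta(u_0,q)$ for $u_0>0$. Since $y>0$ requires $\Theta<\pi/2$, every exit point satisfies
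\begin{equation}\label{gap}
|\psi_0|\ge6.9,\qquad\text{that is,}\qquad |U''(\phi_0)|\ge4.6\,U(\phi_0).
\end{equation}
Thus the field never emerges in the slow-roll region. Solutions with $\psi_0>0$ start beyond that region and do not inflate, so we disregard them. For $y\gg1$ the same method gives $18.5\,y^2<u<18.8\,y^2$.

\subsection{Distributions for $\psi_0$ and $\Nm$}

Inflection points are zeros of $W''$, so they are sampled with the weight $|W'''|$ divided by its mean value $\sqrt{30/\pi}$. The variable $W'$ is independent of $W''$ and has density $(2\pi)^{-1/2}$ at zero. By Eq.~(\ref{Nmax}), $\Nm>N$ means $\eta<2\pi^2\Lambda^4V^2/(\rho N^2)$. The factors of $\rho$ cancel, and we recover the scaling found in Refs.~\cite{Agarwal,MVY0},
\begin{equation}\label{PN}
P(\Nm>N)=\frac{\pi^2}{\sqrt{15}}\,\frac{\Lambda^4}{N^2}\,\langle V^2\rangle .
\end{equation}
From here on, brackets denote the Gaussian average conditioned on $W'(0)=W''(0)=0$ and $\rho>0$. Further conditions on the shape are imposed by inserting them in this average.

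The coefficient $\xi_4$ in Eq.~(\ref{series}) has no effect on the first three derivatives of $W$ at the origin. On the other hand, since $W'(-\ell)=0$,
\begin{equation}
\frac{\partial\Delta}{\partial\xi_4}=\frac{\ell^4e^{-\ell^2/2}}{\sqrt{24}}>0 .
\end{equation}
Hence $\Delta$ has a continuous density on regular shapes. A bounded range of $y$ corresponds to a range of $\Delta$ of width $O(\Lambda)$, over which this density is constant. Using $d\Delta=\Lambda\bs\sqrt{3V}\,dy$, we obtain
\begin{equation}\label{joint}
dP=\frac{2\pi^2}{\sqrt5}\,{\cal K}\,\Lambda^5\,\frac{d\Nm}{\Nm^3}\,dy,\qquad
{\cal K}=\left\langle V^{5/2}\,\bs\,\delta(\Delta)\right\rangle ,
\qquad \psi_0=-u(y,q).
\end{equation}
This is our main result. The variable $y$ is uniformly distributed and is independent of $\Nm$ and of the shape. The statistics of the landscape affect only the normalization. In particular, the same law holds for any smooth landscape, Gaussian or not, in which $\eta$ and $\Delta$ have a continuous nonzero joint density at the origin.

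The constant ${\cal K}$ is positive, because there are regular shapes with $\Delta=0$ and the process (\ref{series}) has full support. To see that it is finite, write it as a Kac--Rice integral over $\ell$. The integrand is the density of $(\Delta,W'(-\ell))$ at zero, multiplied by a conditional mean of $W''(-\ell)V^{5/2}\bs$. For small $\ell$ the density is $O(\ell^{-6})$ and $F\sim w^3(\ell-w)^2$. Then $W''(-\ell)\sim\ell^3$ and $\bs\sim\ell^{7/2}$, so the integrand is $O(\ell^{1/2})$. Large values of $\ell$ are suppressed by the exponentially small probability of a long interval without a minimum.

Since $y\propto\sqrt u$ at large $u$, the number of exit points within a distance $|\phi_0|$ of the inflection point grows as $|\phi_0|^{1/2}$. A flat distribution would give linear growth. This is the origin of the difference between Eqs.~(\ref{old}) and (\ref{new}).

\subsection{Tunneling action}

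At leading order the action is the wall term $2\pi^2\sigma H^{-3}\sin^3\Theta$, minus $U_0\Delta$ times the volume $2\pi^2H^{-4}(\frac23-\cos\Theta+\frac13\cos^3\Theta)$ of the bubble. With Eq.~(\ref{match}) this gives the thin-wall expression
\begin{equation}\label{action}
S_E=\frac{2\pi^2\sigma}{H^3}\,\frac{(1-\cos\Theta)^2}{\sin\Theta}.
\end{equation}
The correlation between $S_E$ and $\phi_0$ seen in the simulations of Ref.~\cite{MVY} is therefore a functional relation in this regime, once $\sigma/H^3$ is given. Like MVY, we count frequencies in the landscape and do not weight them by tunneling rates.

\section{Slow-roll inflation after tunneling}\label{sec:after}

Inside the bubble, $a=H^{-1}\sinh\tau$ with $\tau=Ht$ in the limit $\Lambda\to0$, and \cite{MVY}
\begin{equation}\label{open}
\ddot\psi+3\coth\tau\,\dot\psi=\psi^2+q,\qquad \psi(0)=-u_0,\quad\dot\psi(0)=0 .
\end{equation}
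The field increases monotonically. We define $N_e$ as the value of $\tau$ at which it first reaches $\psi=3/2$. Exit points with $u_0\to\infty$, for which the cubic approximation may fail, give $N_e\to0$ (App.~\ref{app:open}).

\subsection{The overshoot threshold}

For $q=0$ and as long as $u=-\psi$ is positive, Eq.~(\ref{open}) is the radial form of $\nabla^2u+u^2=0$ on four-dimensional hyperbolic space. The following facts are known about this equation.
\begin{itemize}
\item There is exactly one initial value $\uc$ for which the solution is positive and has finite energy. This solution decays as $e^{-3\tau}$ \cite{MS}.
\item For $0<u_0<\uc$ the solution stays positive and $\tau u\to3$. For $u_0>\uc$ it reaches zero at a finite $\tau$ (Ref.~\cite{BGGV}, Theorems 2.3 and 2.4).
\item The linearization about the critical solution has no nonzero radial solution of finite energy (Ref.~\cite{GS}, Theorem 3.1).
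\end{itemize}
At $u_0=\uc$, the derivative $\partial\psi/\partial u_0$ therefore tends to a constant $\kappa>0$ as $\tau\to\infty$. MVY found numerically that
\begin{equation}\label{input}
\uc\approx24.8,\qquad\kappa\approx0.06 .
\end{equation}
By Eq.~(\ref{closed}), the threshold corresponds to
\begin{equation}
\yc=0.867\pm0.004,\qquad\sin\Theta_{\rm cr}\approx0.756 ,
\end{equation}
where the error includes the rounding of $\uc$. Every bubble in which the field does not overshoot thus has a radius between $0.75H^{-1}$ and $H^{-1}$.

Among these bubbles, $y$ is uniform on $(0,\yc)$. The exit point lies in the range $6.9\le u_0<24.8$, with median $13.2$. Its normalized density at the threshold is (App.~\ref{app:angle})
\begin{equation}\label{pc}
\pc=\frac1{\yc}\,\frac{dy}{du_0}\bigg|_{\uc}=0.034\pm0.002 .
\end{equation}

\subsection{The number of e-folds}

Let $\epsilon=\sqrt q=3\pi/\Nm$ and $g=\dot\psi/(\psi^2+q)>0$. Eq.~(\ref{open}) is equivalent to
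\begin{equation}\label{g}
\dot g=1-3g\coth\tau-2\psi g^2 .
\end{equation}
For $\psi\le3/2$ this keeps $g$ above a positive constant at $\tau\ge1$. Hence $N_e\le1+C\Nm$ for all initial conditions. (Here and below, $C$ and $c$ stand for positive constants.)

Suppose now that $\psi\ge-1/2$ and $g\le1$ at some time $T\ge1$. Then $g\le1$ afterwards, because $\dot g<0$ at $g=1$. We integrate Eq.~(\ref{g}) from $T$ to $N_e$, using $g\,d\tau=d\psi/(\psi^2+q)$. The last term contributes $\int g\,d\ln(\psi^2+q)=O(\ln\Nm)$, and the difference between $\coth\tau$ and $1$ contributes $O(1)$. The result is
\begin{equation}\label{Ne}
N_e=T+\frac{\Nm}{\pi}\,{\rm arccot}\frac{\psi(T)}{\epsilon}+O(\ln\Nm),
\end{equation}
where ${\rm arccot}$ takes values in $(0,\pi)$.

For $u_0<\uc$, the solution with $q=0$ has $\psi\simeq-3/\tau$ and $g\to1/3$. By continuity we can choose $T$ independent of $q$ with $\psi(T)<0$, and so $N_e=\Nm+O(\ln\Nm)$. For $u_0>\uc$, $N_e$ stays bounded as $q\to0$. The transition occurs in a window $u_0-\uc=O(\epsilon)$, where App.~\ref{app:open} gives
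\begin{equation}\label{window}
\cot\frac{\pi N_e}{\Nm}\simeq\frac{\kappa(u_0-\uc)}{\epsilon},\qquad
\frac{dN_e}{du_0}\simeq-\frac{3\kappa}{q}\sin^2\frac{\pi N_e}{\Nm}.
\end{equation}
The relative errors vanish as $\Nm\to\infty$. These equations confirm the semi-analytic formula of Ref.~\cite{MVY} in the window where its accuracy had been left open.

Combining Eqs.~(\ref{pc}) and (\ref{window}), we find the distribution of $N_e$ among successful tunnelings with a given $\Nm\gg1$. Nearly all the weight is at $N_e\approx\Nm$. At fixed $N_e/\Nm\in(0,1)$ the density is
\begin{equation}\label{cond}
P(N_e|\Nm)=\frac{3\pi^2\pc}{\kappa}\,\frac{1}{\Nm^2\sin^2(\pi N_e/\Nm)},
\qquad\frac{3\pi^2\pc}{\kappa}\approx17 .
\end{equation}

\subsection{Probability of inflation}

As $\Nm\to\infty$, the ratio $N_e/\Nm$ tends to $1$ for $y<\yc$ and to $0$ for $y>\yc$. The bound $N_e\le1+C\Nm$ and the rapid overshoot at large $u_0$ allow us to use this limit under the integral of Eq.~(\ref{joint}). For $N\gg1$ we obtain
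\begin{equation}\label{Pinf}
P(N_e>N)=\frac{\pi^2\yc}{\sqrt5}\,{\cal K}\,\frac{\Lambda^5}{N^2}\approx3.8\,{\cal K}\,\frac{\Lambda^5}{N^2}.
\end{equation}
Dividing by Eq.~(\ref{PN}) gives the probability that a flat inflection point is successfully reached,
\begin{equation}\label{Ptarget}
P_{\rm target}=\sqrt3\,\yc\,\frac{\cal K}{\langle V^2\rangle}\,\Lambda\approx1.5\,\frac{\cal K}{\langle V^2\rangle}\,\Lambda .
\end{equation}
The two averages are pure numbers, which we have not evaluated. If their ratio is of order unity, Eq.~(\ref{Ptarget}) exceeds the estimate (\ref{old}) for $\Lambda\lesssim10^{-2}$, by a factor that grows as $1/\Lambda$.

\subsection{Spatial curvature}

For comparison with Ref.~\cite{MVY} we adopt its reference values, for which curvature is allowed by the data and still detectable when $64<N_e<67$. Without information about $n_s$, Eq.~(\ref{Pinf}) assigns this interval a probability $1-(64/67)^2\approx9\%$, given $N_e>64$. (The same ratio is quoted as $2.5\%$ in Ref.~\cite{MVY}.)

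A measurement of $n_s$ fixes $\Nm$, and Eq.~(\ref{cond}) then gives
\begin{equation}\label{curv}
P(64<N_e<67)=\frac{3\pi\pc}{\kappa\Nm}\left(\cot\frac{64\pi}{\Nm}-\cot\frac{67\pi}{\Nm}\right)\approx3.6\times10^{-3}
\end{equation}
for $\Nm=120$. The precision of $\kappa$ limits this to one significant figure. Since $y$ is independent of the shape, fixing the amplitude of density perturbations does not change the result.

MVY obtained $1.4\times10^{-3}$. Most of the difference is arithmetic: their $\Delta\psi_0\approx500/\Nm^2$ is the width corresponding to one e-fold, while the interval spans three. Replacing their flat density $1/24.8$ by $\pc$ then lowers the answer by about $16\%$. Their conclusion that a detection is unlikely therefore survives.

\subsection{Relation to earlier work}

MVY neglected gravity because the bubble size is normally set by the curvature of the potential at the top of the barrier. This is correct for typical tunnelings, but fails for those in the target range. They did note that $\phi_0\to0$ in the flat-space thin-wall limit, and Ref.~\cite{multi} pointed out that reaching the target range requires a thin wall and a nearly degenerate false vacuum. Eq.~(\ref{match}) makes this observation quantitative. The flat-space version of Eq.~(\ref{cap}) would give the right power of $\Lambda$, but it would miss the gap (\ref{gap}) and would put the threshold at $y\approx1.15$.

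A thin wall on a fixed de Sitter background, followed by an approximately linear slope, was used in the open inflation model of Ref.~\cite{BGT}. An inflection point played the role of the true vacuum in a thin-wall estimate for the particular model of Ref.~\cite{VW}. The bound (\ref{gap}) is related in spirit to the known requirement that $-U''>4H^2$ somewhere in the barrier \cite{BD}, but it concerns the exit point. The damping of overshoot by spatial curvature was studied in Refs.~\cite{FKRS,Dutta}.

\section{Multi-field landscapes}\label{sec:multi}

With $D$ fields, a flat inflection point has one massless direction $w$ and $D-1$ directions $\chi_a$ with rescaled masses $m_a=O(1)$ \cite{multi}. We treat this case by a leading-order matched expansion in $\Lambda$, without error bounds of the kind given in App.~\ref{app:match}.

Inside the bubble $w=O(h^2)$ varies on the scale $1/h$. Regular homogeneous solutions for $\chi_a$ grow as $e^{m_ar}$. They are bounded at the wall, where $r\sim1/h$, and are therefore exponentially small in the interior. What remains is a forced displacement $\chi_a=O(w^2)$. It changes the force on $w$ by $O(h^6)$, whereas the terms kept in Eq.~(\ref{cap}) are $O(h^4)$. Hence Eq.~(\ref{cap}) is unchanged. The heavy fields emerge at the bottom of their valley, and the subsequent evolution is described by Eq.~(\ref{open}) \cite{multi}.

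The wall is a solution of ${\bf x}''=\nabla W$ joining the inflection point to a false vacuum of equal energy. The energy surface has dimension $2D-1$. Orbits that leave the inflection point form a $D$-dimensional manifold, generated by $D-1$ exponential modes and the power-law mode $w=12/(\rho r^2)$. Orbits that approach the false vacuum also form a $D$-dimensional manifold. Generically the two meet transversally along isolated orbits, on which the power-law mode is present. This tail matches the blow-up $u\simeq6/(\Theta-\theta)^2$ of the interior solution.

By transversality, translation is the only zero mode of the wall, so there is a single solvability condition at order $h$. It is the energy balance (\ref{Eeq}) with $w'^2$ replaced by $|{\bf x}'|^2$. We thus recover Eq.~(\ref{match}), with $\bs=\int|{\bf x}'|^2dr$.

The variables $\eta$ and $\Delta$ again have a smooth joint density, so Eq.~(\ref{joint}) holds with a $D$-dependent coefficient, which now includes a sum over walls. The coefficient is nonzero, because transversal walls exist for all potentials close to $W(x_1)+\frac12\sum_am_a^2\chi_a^2$. The results (\ref{closed}), (\ref{gap}) and (\ref{cond}) therefore apply for any $D$ to tunnelings that end near the inflection point. For $D>1$ the field can also arrive from a distant exit point, with the $\chi_a$ oscillating \cite{multi}. We have not included such trajectories, so for $D>1$ the scaling $\Lambda^5/N^2$ is a lower bound on the total probability of inflation.

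\section{Conclusions}\label{sec:concl}

We have found the distribution of initial conditions for inflation in a small-field random landscape, with gravity taken into account. Inflation follows when the false vacuum lies above the inflection point by less than $3\yc\sigma H\approx2.6\,\sigma H$. The bubble is then of Hubble size, and the exit point is given by Eq.~(\ref{closed}) with $y$ uniformly distributed. The field always starts outside the slow-roll region and is brought into it by friction. The probability of a successful tunneling is of first order in $\Lambda$, and the probability of detectable curvature is about $4\times10^{-3}$.

Our analysis has several limitations. Shapes that degenerate as $\Lambda\to0$ are not covered by the proofs. They can only add to Eq.~(\ref{Pinf}), and the convergence of ${\cal K}$ suggests that they add little. We counted only inflation on the first passage through the inflection point. We also kept the restriction of Ref.~\cite{MVY} to downward tunneling. Upward transitions \cite{LW} correspond to $\Theta>\pi/2$ and are not subject to the gap (\ref{gap}). Finally, a multiverse measure that depends on the transition rates would multiply Eq.~(\ref{joint}) by a weight, for which Eq.~(\ref{action}) supplies the dependence of the rate on the exit point.

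\appendix

\section{Proof of the matching condition}\label{app:match}

We say that a solution of Eqs.~(\ref{weq}) and (\ref{beq}) overshoots if it reaches $w=\ell$ with $w'>0$, and undershoots if $w'$ changes sign before that. Both properties are stable under small changes of $u_0$, and neither holds for an instanton. Let $\Lambda\to0$, with the shape converging to a regular one and $u_0$ converging to a finite value. By continuous dependence on parameters, the rescaled solution converges to that of Eq.~(\ref{cap}), together with its first derivative, on any interval $[0,\theta_1]$ with $\theta_1<\Theta$.

Suppose first that $\Theta>\pi/2$. Then $E=O(h^6)$ at the maximum of $b$. Since $b$ is concave, $K<0$ afterwards and $E$ increases. An instanton ends with $E=-F\le-\Delta$, so $\Delta\le O(h^6)$. This is impossible if $y$ is bounded away from zero.

Now let $\Theta\le\pi/2$. Fix a small $\beta>0$ and a large $M$, and let $\theta_1$ be the angle at which $u=M$. There $w=w_1\sim h^2M$ and $E=O(h^6)$. By the blow-up behavior found in App.~\ref{app:angle}, we also have $|E|\le F/4$ and $K=h[\cot\Theta+O(M^{-1/2})]$.

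On the interval $w_1\le w\le\ell-\beta$ we have $cw^3\le F\le Cw^3$. As long as $|E|\le F/2$ and $|K|\le Ch$, the velocity $w'$ is comparable to $w^{3/2}$. The distance traveled in $r$ is then at most $Cw_1^{-1/2}=O(h^{-1}M^{-1/2})$. From
\begin{equation}
K'=-K^2-h^2\left(1+\frac{w'^2+F}{V}\right),\qquad\frac{dE}{dw}=-3Kw'
\end{equation}
we conclude that
\begin{equation}
K=h\left[\cot\Theta+O(M^{-1/2})\right],\qquad
|E-E(w_1)|\le Chw^{5/2}\le CM^{-1/2}F .
\end{equation}
For large $M$ these bounds are stronger than the assumed ones, so they hold on the whole interval. In particular $E=O(h)$, and $w'\to\sqrt{2F}$ at fixed $w$. Taking $\Lambda\to0$ and then $M\to\infty$, we get
\begin{equation}
\frac{E(\ell-\beta)}{h}\to-3\cot\Theta\int_0^{\ell-\beta}dw\sqrt{2F}.
\end{equation}

In the remaining interval $w'^2/2=(E+\Delta)+(F-\Delta)$, where $F-\Delta$ is comparable to $(\ell-w)^2$. At fixed $y$, the further change of $E$ is at most $Ch\beta^2$ while $|K|\le Ch$. Thus
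\begin{equation}
E+\Delta=3\bs h\left[y-\cot\Theta+O(\beta^2)+o(1)\right].
\end{equation}
For small $\beta$ the solution therefore overshoots if $y>\cot\Theta$ and undershoots if $y<\cot\Theta$. Either happens within a distance $O(\ln(1/h))$, over which $K$ does remain $O(h)$. If $y\to\infty$, the bound $E\ge-Ch$ implies an overshoot. This proves statements (ii) and (iii).

For (i) we use Coleman's argument \cite{Coleman}. Take two values of $u_0$ on either side of $u(y,q)$ and arbitrarily close to it. For small $\Lambda$ one overshoots and the other undershoots, so some intermediate value does neither. For this value $w$ increases and stays below $\ell$. Eq.~(\ref{beq}) gives $b''\le-ch^2b$, and $b^3w'=\int b^3(dF/dw)\,dr$ is bounded. Hence the solution exists up to a second zero $r_e$ of $b$, and $b^3w'$ has a limit there.

If this limit were nonzero, the constraint in Eq.~(\ref{beq}) would make $|b'|$ comparable to $bw'$, and $w$ would diverge as $|\ln b|$. So the limit is zero. It follows that $w'=O(r_e-r)$ and $b'\to-1$, and the solution is a regular instanton.

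\section{The blow-up angle}\label{app:angle}

Let $L=\partial_\theta^2+3\cot\theta\,\partial_\theta$. Eq.~(\ref{cap}) is equivalent to
\begin{equation}
u(\theta)=u_0+\int_0^\theta\frac{d\theta'}{\sin^3\theta'}\int_0^{\theta'}d\theta''\,\sin^3\theta''\,(u^2+q),
\end{equation}
which has a positive kernel. If $f\ge0$ is regular and $f(0)=u_0$, then $Lf\le f^2+q$ implies $u\ge f$, and the reverse inequality implies $u\le f$. Also, $|u|$ is bounded by the solution that starts from $|u_0|$, so $\Theta(u_0,q)\ge\Theta(|u_0|,q)$.

Near a blow-up point, the quantity $e=u_\theta^2/2-u^3/3-qu$ obeys $de/du=-3u_\theta\cot\theta$. Hence $e=O(u^{5/2})$ and $u\simeq6/(\Theta-\theta)^2$. Write $\Theta=\theta_1+\int_M^\infty du/u_\theta$. The variation of the integrand with $u_0$ or $q$ is $O(u^{-2})$, so $\Theta$ is continuously differentiable.

If $u_0\ge1$ and $\lambda>1$, then $L(\lambda u)\le(\lambda u)^2+q$. The solution starting from $\lambda u_0$ therefore exceeds $\lambda u$. It cannot blow up at the same angle, since the coefficient $6$ is universal. Thus $\Theta$ is strictly decreasing in $u_0$.

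To obtain Eq.~(\ref{closed}), let $\alpha=y/\sqrt{1+y^2}$ and $s=\cos\theta-\alpha$, so that $0<s\le1-\alpha$ inside the bubble. We have
\begin{equation}
Ls^m=(1-\alpha^2)m(m-1)s^{m-2}-2\alpha m(m+1)s^{m-1}-m(m+3)s^m .
\end{equation}
Consider the trial function
\begin{equation}
f=\frac{6(1-\alpha^2)}{s^2}-\frac{12\alpha}{5s}+\gamma,\qquad\gamma=1-\frac{12}{25}y^2-\delta .
\end{equation}
It increases with $\theta$ and blows up at $\cot\theta=y$. Its value at $\theta=0$ is the right-hand side of Eq.~(\ref{closed}). In $Lf-f^2$ the terms of order $s^{-4}$ and $s^{-3}$ cancel, leaving
\begin{equation}
Lf-f^2=\frac{12(1-\alpha^2)\delta}{s^2}-\frac{24\alpha(1-\gamma)}{5s}-\gamma^2 .
\end{equation}
For $\delta=0$ this is nonpositive, so $u(y,q)\le f(0)$ for all $y\ge0$. For $\delta>0$, after multiplying by $s^2$, we see that $Lf\ge f^2+q$ holds everywhere if it holds at $s=1-\alpha$. That is, $u(y,q)\ge f(0)$ provided
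\begin{equation}\label{test}
12(1+\alpha)\delta\ge\tfrac{24}{5}\alpha(1-\gamma)+(\gamma^2+q)(1-\alpha).
\end{equation}

Take $\delta=0.1$ and $y\le0.9$, so that $\gamma^2\le0.81$. With $q<0.23$, it is enough to have
\begin{equation}
\frac{2.304\,\alpha^3}{1-\alpha^2}-0.72\,\alpha-1.2+1.04\,(1-\alpha)\le0 .
\end{equation}
The left side is convex. It equals $-0.16$ at $y=0$ and about $-0.09$ at $y=0.9$, which proves Eq.~(\ref{closed}). For large $y$, Eq.~(\ref{test}) holds with $\delta=0.14\,y^2$, which gives the asymptotic bounds quoted in the text. Together with the monotonicity of $\Theta$, these bounds establish the existence and uniqueness of $u(y,q)$.

It remains to bound $\pc$. Set $q=0$ and expand $u=\sum_n c_nz^n$ in $z=\sin^2(\theta/2)$. Then $c_0=u_0$ and
\begin{equation}
(n+1)(n+2)c_{n+1}=n(n+3)c_n+\sum_{j=0}^nc_jc_{n-j}.
\end{equation}
Each $c_n$ is a polynomial in $u_0$ with nonnegative coefficients, so $\ln c_n$ is convex in $\ln u_0$. By Pringsheim's theorem the blow-up occurs at the radius of convergence. Hence $k\equiv1/\sin^2(\Theta/2)=\limsup c_n^{1/n}$, and $\ln k$ is convex in $\ln u_0$. The slope $\nu=d\ln u_0/d\ln k$ at the threshold therefore lies between the slopes of chords drawn on its two sides.

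For $24.75\le\uc\le24.85$, Eq.~(\ref{closed}) gives $0.863<\yc<0.870$ and $5.76<k<5.83$. At $k=4$ it gives $u_0\ge16.34$. At $k=8$, Eq.~(\ref{test}) holds with $\delta=0.13$, so $u_0\ge35.05$. The chords then give $1.04<\nu<1.15$. Finally, $d\ln k/d\ln y=\alpha(1+\alpha)$, with $\alpha\approx0.655$ at the threshold. Thus $\pc=[\nu\uc\,\alpha(1+\alpha)]^{-1}$ lies between $0.032$ and $0.036$.

\section{Estimates for the evolution after tunneling}\label{app:open}

We first consider $u_0\to\infty$ as $\Lambda\to0$. The exit point cannot approach the top of the barrier, since the Euclidean solution would then oscillate about it. If $w(0)$ has a nonzero limit, the motion converges to that of
\begin{equation}
w_{tt}+\frac3t\,w_t=-G(w),\qquad G(w)\ge cw^2\quad\text{for }0<w\le w(0),
\end{equation}
with $G=dF/dw$ and $t$ in rescaled units. If $w(0)\to0$, rescaling $w$ and $t$ leads to the same equation with $G=w^2$.

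Suppose that $w$ stays positive. Then it decreases to zero, and $-t^3w_t=\int_0^t t'^3G\,dt'\ge ct^4w^2$ implies $w\le C/t^2$. But $-t^3w_t\ge c$ at large $t$ implies $w\ge c/t^2$. Inserting this in the integral gives $-t^3w_t\ge c\ln t$, and so $w\ge ct^{-2}\ln t$, a contradiction. The field therefore crosses the inflection point at a finite $t$ with nonzero velocity. In Hubble units this means $N_e\to0$.

Next we derive Eq.~(\ref{window}). Let $\psi_c$ be the critical solution at $q=0$, and let $v$ be the corresponding $\partial\psi/\partial u_0$, so that $v\to\kappa$. Put $\mu=u_0-\uc$, $d=\max(|\mu|,\epsilon)\ll1$ and $T=\ln(1/d)$. The difference $\zeta=\psi-\psi_c$ satisfies
\begin{equation}
\ddot\zeta+3\coth\tau\,\dot\zeta-2\psi_c\zeta=\zeta^2+q .
\end{equation}
Since $\psi_c=O(e^{-3\tau})$, the linear operator has a bounded retarded Green function. Hence $\zeta=\mu v+O(d^2(1+\tau))$ for $\tau\le T$, and
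\begin{equation}
\psi(T)=\kappa\mu+O(d^2T).
\end{equation}
The identity $\dot\psi\sinh^3\tau=\int_0^\tau(\psi^2+q)\sinh^3\tau'\,d\tau'$ gives $\dot\psi(T)=(\kappa^2\mu^2+q)/3+o(d^2)$, so $g(T)=1/3+o(1)$. Eq.~(\ref{Ne}) then yields the first relation in Eq.~(\ref{window}). It also shows that $N_e/\Nm$ tends to $0$ or $1$ unless $\mu=O(\epsilon)$.

For the second relation, let $\mu=O(\epsilon)$, and define $Y=\partial\psi/\partial u_0$ and $Z=Y/\dot\psi$. Then $dN_e/du_0=-Z(N_e)$. Differentiating Eq.~(\ref{open}) with respect to $u_0$ and to $\tau$, we find that $R=\dot\psi^2\dot Z=\dot Y\dot\psi-Y\ddot\psi$ obeys
\begin{equation}
\dot R+3\coth\tau\,R=-\frac{3Z\dot\psi^2}{\sinh^2\tau}.
\end{equation}
At $\tau=T$ we have $Y=\kappa+o(1)$, $\dot Y=O(\epsilon)$ and $\ddot\psi=(\psi^2+q)(1-3g\coth T)=o(\epsilon^2)$. Thus $R(T)=o(\epsilon^2)$.

At later times $c\le g\le1$ and $\psi\ge-C\epsilon$, so $\dot\psi$ can decrease by at most a constant factor. It follows that
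\begin{equation}
|\dot Z|\le o(\epsilon^{-2})\,e^{-3(\tau-T)}+Ce^{-2\tau}\sup|Z| .
\end{equation}
Integrating, and using $e^{-2T}=O(\epsilon^2)$, we obtain $Z(N_e)\simeq Z(T)\simeq3\kappa/(\kappa^2\mu^2+q)$. This is the second relation in Eq.~(\ref{window}).

\end{document}
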